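\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\e}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\rdiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Singular minimizers for the $p$-Laplacian]{Singular Free Boundaries for the $p$-Laplacian in Dimension Eight, for Every $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1<p<\infty$ we construct a minimizer of the Bernoulli functional for the $p$-Laplacian in $\bR^8$ whose free boundary is a cone over a product of two three-dimensional spheres. Full regularity of the free boundary therefore fails in all dimensions $n\ge8$ and for all exponents, both for the scalar problem and for the weakly coupled system. The proof is a calibration of the level sets. It treats all $p$ at once and uses no numerical computation.
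\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
Let $1<p<\infty$, $m\ge1$ and $Q>0$. We study minimizers, with prescribed boundary values on a domain $\Omega\subset\bR^n$, of
\begin{equation}\label{J}
J(\uu)=\int_\Omega\sum_{i=1}^m|\nabla u^i|^p+Q^p\chi_{\{|\uu|>0\}}\,dx,\qquad \uu=(u^1,\dots,u^m),\quad u^i\ge0 .
\end{equation}
The scalar case $m=1$ goes back to Alt and Caffarelli \cite{AC} for $p=2$, and to Danielli and Petrosyan \cite{DP} for general $p$. The system was introduced in \cite{CSY} for $p=2$, and by Fotouhi and Shahgholian \cite{FS} for general $p$. The basic question is in which dimensions the free boundary $\partial\{|\uu|>0\}\cap\Omega$ is everywhere smooth. We write $n^*(p)\le\infty$ for the least dimension in which a scalar minimizer can have a singular free boundary point.

For $p=2$ the answer is $n^*(2)=7$. The lower bound rests on the monotonicity formula of Weiss \cite{W} and on the classification of cones in \cite{CJK,JS} and in the recent preprint \cite{OAI}. The upper bound is the minimizing cone of De Silva and Jerison \cite{DJ}. Further minimizing cones for $p=2$, including cones with the symmetry used here, appear in \cite{FTW1,FTW2,CV}.

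For $p\neq2$ the known results are on the side of regularity. Planar free boundaries were shown to be smooth for $p>2-\e_0$ in \cite{DP2}. In \cite{FS}, full regularity is obtained for the system when $n\le4$ and $p$ is close to $2$. De Rosa, Neumayer and Yu \cite{DNY} proved that, for every $p$, the singular set of a scalar minimizer has codimension larger than two, so that $n^*(p)\ge3$. We are not aware of an upper bound for $n^*(p)$ in the literature when $p\ne2$. The barrier constructions for $p=2$ use the linearity of the equation and explicit special functions. Compactness does not transfer them to other exponents, since smooth free boundaries may converge to a singular one.

Our main result is that $n^*(p)\le 8$ for all $p$. We state it for the normalized scalar functional
\[
J_0(v;B)=\int_B|\nabla v|^p+(p-1)\chi_{\{v>0\}},
\]
whose free boundary condition is $|\nabla v|=1$.

\begin{theorem}\label{main}
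For every $1<p<\infty$ there are an angle $\vt_0\in(\pi/4,\pi/2)$ and a Lipschitz function $U\ge0$ on $\bR^8=\bR^4\times\bR^4$, homogeneous of degree one and invariant under $O(4)\times O(4)$, such that
\[
\{U>0\}=\{(x,y):|y|<|x|\tan\vt_0\}
\]
and
\[
J_0(U;B_R)<J_0(v;B_R)
\]
for every $R>0$ and every nonnegative $v\in U+W^{1,p}_0(B_R)$ different from $U$.
\end{theorem}

\begin{corollary}\label{cor}
For every $1<p<\infty$, $m\ge1$, $Q>0$ and $n\ge8$, the functional \eqref{J} has an absolute minimizer in the unit ball of $\bR^n$ whose free boundary has a nonempty singular set of dimension $n-8$.
\end{corollary}

Together with \cite{DNY}, this gives $3\le n^*(p)\le8$ on the whole range $1<p<\infty$. We do not determine $n^*(p)$, and at $p=2$ our bound is one more than the true value. The number eight comes from the endpoint $p=1$. There the equation for $U$ becomes that of the minimal foliation around the Simons cone \cite{BDG}, and eight is the first dimension with singular area-minimizing boundaries.

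The proof does not look for sub- and supersolutions. We bound $J_0$ from below by an integral, over the levels, of weighted perimeter functionals, with equality for $U$. The weights are read off from $U$ and depend only on $|x|$ and on the level. We then show that every level set of $U$ minimizes its own functional. Lifting to the level variable is the idea of the calibration method of \cite{ABD}, and fields whose divergence has only a sign are the sub-calibrations of De Philippis and Paolini \cite{DPP}. What is specific to this paper is the choice of the weights and of the field, together with two inequalities for the profile of $U$ in which $p$ does not appear.

\subsection{Notation}
Throughout, $q=p-1>0$. For $z=(x,y)\in\bR^4\times\bR^4$ we set
\[
a=|x|=r\cos\vt,\qquad b=|y|=r\sin\vt,\qquad e_a=(x/a,0),\qquad e_b=(0,y/b).
\]
For functions $f,g$ of $(a,b)$ we have
\[
\rdiv(fe_a+ge_b)=a^{-3}\partial_a(a^3f)+b^{-3}\partial_b(b^3g).
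\]
A prime denotes $d/d\vt$. The perimeter measure of a set $A$ is $|\nabla\chi_A|$.

\subsection{Plan of the paper}
Section \ref{sec:cone} constructs $U$ (Lemma \ref{lem:cone}) and rewrites its equation along a level set (Lemma \ref{lem:system}). Section \ref{sec:est} contains the estimates that are uniform in $p$ (Proposition \ref{prop:nu}). The calibrating field is built in Section \ref{sec:field} (Proposition \ref{prop:field}). Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:min}. Two elementary inequalities are left to Appendices \ref{appA} and \ref{appB}.

\section{Existence of the cone}\label{sec:cone}

We look for $U$ with
\begin{equation}\label{grad}
\nabla U=\rho(\vt)\big(\cos\phi(\vt)\,e_a-\sin\phi(\vt)\,e_b\big),
\end{equation}
and we write $\beta=\vt+\phi$.

\begin{lemma}\label{lem:cone}
There are $\vt_0\in(\pi/4,\pi/2)$ and smooth functions $\phi$ and $\rho>0$ on $[0,\vt_0]$ solving
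\begin{equation}\label{ode}
\phi'=\frac{3\cos\beta}{\cos^2\beta+q\sin^2\beta}\left(\frac{\cos\phi}{\cos\vt}-\frac{\sin\phi}{\sin\vt}\right),\qquad \rho'=\rho\,\phi'\tan\beta ,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] Near $0$ both functions are analytic, $\phi$ is odd, $\rho$ is even, and $\phi'(0)=3/4$.
\item[(ii)] On $(0,\vt_0)$ we have $0<\phi<\vt$, $\phi'>0$ and $\beta<\pi/2$.
\item[(iii)] $\beta(\vt_0)=\pi/2$ and $\rho(\vt_0)=1$.
\end{enumerate}
The function $U$, equal to $r\rho\cos\beta$ for $\vt<\vt_0$ and to $0$ otherwise, is Lipschitz. It satisfies \eqref{grad} and $\Delta_pU=0$ in $\{U>0\}$, and $|\nabla U|=1$ on $\partial\{U>0\}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Near the origin the first equation reads $\vt\phi'=3\vt-3\phi+\dots$, with an analytic remainder of higher order. As $-3$ is not a positive integer, the Briot--Bouquet theorem gives a unique analytic solution with $\phi(0)=0$. It is odd by uniqueness, and $\phi'(0)=3/4$.

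Continue this solution as long as $\beta<\pi/2$. At a point where $\phi=\vt$ we would have $\phi'=0<1$, so the inequality $\phi<\vt$ persists. Hence $\phi'>0$, and $\beta$ reaches $\pi/2$ at some $\vt_0<\pi/2$. Since $q>0$, the equation is regular there and $\phi'\tan\beta$ is smooth up to $\vt_0$. Also $2\vt_0>\beta(\vt_0)=\pi/2$. The second equation and the condition $\rho(\vt_0)=1$ now define $\rho$.

By \eqref{ode} we have $(\rho\cos\beta)'=-\rho\sin\beta$, which is \eqref{grad}. Finally,
\[
r\rho^{-q}\Delta_pU=3\left(\frac{\cos\phi}{\cos\vt}-\frac{\sin\phi}{\sin\vt}\right)-\phi'\cos\beta-q\,\frac{\rho'}{\rho}\sin\beta=0. \qedhere
\]
\end{proof}

On $(0,\vt_0)$ we introduce
\begin{equation}\label{vars}
\kp=\frac{\tan\phi}{\tan\vt},\qquad \xi=\tan\phi\tan\vt,\qquad t=\tan^2\phi=\kp\xi,\qquad \e=1-\kp,\qquad\delta=1-\xi .
\end{equation}
All five quantities lie in $(0,1)$, and
\begin{equation}\label{beta}
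\cos\beta=\delta\cos\vt\cos\phi,\qquad \tan\beta=\frac{(1+\kp)\tan\vt}{\delta}.
\end{equation}
On the level set $\Sigma=\{U=1\}$ we have $(\log r)'=\tan\beta$, and therefore
\begin{equation}\label{ab}
(\log b)'=\frac1{\delta\sin\vt\cos\vt},\qquad(\log a)'=\xi\,(\log b)' .
\end{equation}
Thus $\Sigma$ is a graph $b=h(a)$ over $a\ge a_0:=1/\rho(0)$, and
\[
\{U>1\}=\{a>a_0,\ b<h(a)\}.
\]
Near $\vt=0$, both $a$ and $\xi$ are analytic functions of $\vt^2$ with nonzero derivative. So even analytic functions of $\vt$ are smooth functions of $a\ge a_0$, and of $\xi\ge0$.

From now on a dot denotes the derivative along $\Sigma$ with respect to $\log h$.

\begin{lemma}\label{lem:system}
Define $\gamma\in(0,1)$, $P>0$ and $Z>0$ by
\begin{equation}\label{PZ}
\frac{1-\gamma}{\gamma}=q\,\frac{\xi(1+\kp)^2}{\kp\delta^2},\qquad P=\frac{3\gamma\e(1+t)}{\kp},\qquad Z=\frac{3(1-\gamma)\e}{1+\kp}.
\end{equation}
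Then
\begin{equation}\label{system}
\dot\kp=\kp(P-\delta),\quad \dot\xi=\xi(P+\delta),\quad\dot t=2tP,\quad \dot a=\xi a=h\tan\phi,\quad(\log\rho^q)^{\cdot}=\delta Z,
\end{equation}
and
\begin{equation}\label{identity}
\frac{\kp P}{1+t}+(1+\kp)Z=3\e .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{beta}, $1/\gamma=1+q\tan^2\beta$. From \eqref{ode} and \eqref{ab} we get $(\log\tan\vt)^{\cdot}=\delta$ and $\dot\phi=3\gamma\e\tan\vt$. Hence $(\log\tan\phi)^{\cdot}=P$, which gives the first three equations. The fourth is \eqref{ab}. Next,
\[
(\log\rho^q)^{\cdot}=q\dot\phi\tan\beta=3(1-\gamma)\e\tan\vt\cot\beta=\delta Z.
\]
The identity \eqref{identity} is immediate from \eqref{PZ}.
\end{proof}

\section{Estimates along a level set}\label{sec:est}

Set
\[
D=\frac{3+\xi}4-\kp=\e-\frac\delta4,\qquad \mu=\frac P\delta .
\]
By \eqref{system},
\begin{equation}\label{Ddot}
\dot D=\delta\Big(\kp(1-\mu)+\frac\xi4(1+\mu)\Big).
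\end{equation}

\begin{lemma}\label{lem:D}
We have $D>0$ on $(0,\vt_0)$.
\end{lemma}

\begin{proof}
As $\vt\to0$ we have $\kp=\frac34+c\,\xi+O(\xi^2)$ for some constant $c$. We also have $\dot\xi=2\xi+O(\xi^2)$ and $\gamma=1-\frac{49}{12}q\xi+O(\xi^2)$. Inserting these expansions in $\dot\kp=3\gamma\e(1+t)-\kp\delta$ gives
\[
c=\frac{21-49q}{96}<\frac14 .
\]
So $D>0$ for small $\vt$.

At a first zero of $D$ we would have $4\e=\delta$, hence $\mu\le 3(1+t)/(4\kp)$, and $\kp-\xi/4=3/4$. Then \eqref{Ddot} gives
\[
\frac{\kp\dot D}{\delta}\ge\kp\Big(\kp+\frac\xi4\Big)-\frac9{16}(1+t)=\frac{(3+\xi)(3+2\xi)-9(1+t)}{16}>0,
\]
because $t<\xi$. This is impossible at a first zero.
\end{proof}

The next lemma is the only further place where the exact form of $\gamma$ is used. The exponent disappears from it because $q$ is constant along $\Sigma$.

\begin{lemma}\label{lem:mu}
On $(0,\vt_0)$ we have
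\[
\mu>\mu_*:=\frac{\kp\delta}{\kp\delta+2D}.
\]
\end{lemma}

\begin{proof}
With $c$ as above, $\dot\kp=\kp\delta(\mu-1)$ gives $\mu=1+\frac83c\,\xi+O(\xi^2)$. On the other hand, $\mu_*=1-\frac83(\frac14-c)\xi+O(\xi^2)$. So the claim holds for small $\vt$. It suffices to show that $(\log(\mu/\mu_*))^{\cdot}>0$ at any point where $\mu=\mu_*$.

{\bf Step 1:} \emph{The derivative of $\mu$.} By \eqref{PZ} and \eqref{system},
\[
\Big(\log\frac{1-\gamma}\gamma\Big)^{\cdot}=(1+\xi)(1+\mu)+\frac{\e\delta(1-\mu)}{1+\kp}.
\]
Differentiating $\mu=3\gamma\e(1+t)/(\kp\delta)$, we find
\[
\frac{\dot\mu}\mu=\frac{\delta(1-\mu)(3-\e Z)}{3\e}+(1+\mu)\big(\gamma(1+\xi)-1\big)+\frac{2tP}{1+t}.
\]
Since $\gamma(1+\xi)\ge\gamma(1+t)=\kp\delta\mu/(3\e)$, it follows that
\begin{equation}\label{mudot}
\frac{\dot\mu}\mu\ge\frac\delta{3\e}\Big[(1-\mu)(3-\e Z)+\kp\mu(1+\mu)\Big]-(1+\mu).
\end{equation}

{\bf Step 2:} \emph{Relations at a point where $\mu=\mu_*$.} At such a point $0<\mu<1$ and $2D\mu=\kp\delta(1-\mu)$. Put $\ell=\mu+2\kp(1-\mu)$. Using $\e=D+\delta/4$, we get
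\begin{equation}\label{ell}
4\e\mu=\delta\ell,\qquad\text{that is,}\qquad 2\kp(1+\mu)=3\mu+\xi\ell .
\end{equation}
By \eqref{system} and \eqref{Ddot},
\begin{equation}\label{mustar}
\begin{split}
-\frac{\dot\mu_*}{\mu_*}&=(1-\mu)\Big(\frac{\dot D}D-\frac{(\kp\delta)^{\cdot}}{\kp\delta}\Big)\\
&=2\mu(1-\mu)+\frac{\xi\mu(1+\mu)}{2\kp}+(1-\mu)(1-\mu+2\xi\mu).
\end{split}
\end{equation}
Moreover $P/(1+t)=\mu-\mu(\xi+t)/(1+t)\ge\mu-2\xi\ell$. So \eqref{identity} and \eqref{ell} give
\begin{equation}\label{Zbound}
Z\le 3\e-\kp\mu+2\xi\ell=(3-\kp)(1-\mu)+\xi\ell\le3(1-\mu)+\xi\ell .
\end{equation}

{\bf Step 3:} \emph{Conclusion.} Add \eqref{mudot} and \eqref{mustar}, bound $1/(2\kp)$ below by $1/2$, and use \eqref{ell}. This gives
\begin{align*}
\frac{3\ell}{\mu}\Big(\log\frac\mu{\mu_*}\Big)^{\cdot}
&\ge4(1-\mu)(3-\e Z)+4\kp\mu(1+\mu)-3\ell(1+\mu)+\xi\ell\,\frac{15-9\mu}2\\
&=12(1-\mu)^2-4(1-\mu)\e Z+\xi\ell\,\frac{9+\mu}2 .
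\end{align*}
By \eqref{Zbound}, the last expression is at least $\xi\ell/2>0$.
\end{proof}

\begin{remark}
Divide the inequality of Lemma \ref{lem:mu} by $\delta$ and let $\vt\to\vt_0$. With $t_0=\cot^2\vt_0$, this gives $(p-1)\,t_0(1+t_0)\le6(1-t_0)^2$. In particular, the zero set of $U$ collapses to the plane $\{x=0\}$ as $p\to\infty$.
\end{remark}

The following proposition collects the estimates needed for the calibration.

\begin{proposition}\label{prop:nu}
Let $\nu=\frac43(1+D)$ and $E=2P+(1+t)Z$. Then $\nu\to4/3$ as $\vt\to0$, and on $(0,\vt_0)$:
\begin{enumerate}
\item[(i)] $\dfrac43\le\nu\le\dfrac3{1+t}$;
\item[(ii)] $E+\dfrac{\dot\nu}\nu-2\ge-2t$;
\item[(iii)] $E-\dfrac2\nu>-2t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $0<D\le\e$ and $t\le\kp$. So (i) follows from $(2-\kp)(1+\kp)\le9/4$.

Let $w=\delta-P$. By Lemma \ref{lem:mu},
\[
w\le w_*:=\frac{2D\delta}{\kp\delta+2D}.
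\]
Eliminating $Z$ by \eqref{identity}, and using \eqref{Ddot}, we can write $2-2t-E=\Phi(w)$ and $\dot D=\Psi(w)$, where
\begin{equation}\label{PhiPsi}
\Phi(w)=\frac{(2+\kp)w-4D+\xi\e(3-\kp)}{1+\kp},\qquad\Psi(w)=\frac{\xi\delta}2+\Big(\frac34-D\Big)w .
\end{equation}
Lemma \ref{lem:A} states that $(1+D)\Phi(w)\le\Psi(w)$ for all $w\le w_*$. This is (ii).

For (iii), note that $\Phi$ is increasing, that $\frac34-D\le\kp$, and that $\kp w_*\le2D$. Hence
\[
2-2t-E\le\Phi(w_*)\le\frac{\Psi(w_*)}{1+D}\le\frac{\frac18+2D}{1+D}<\frac{\frac12+2D}{1+D}=2-\frac2\nu. \qedhere
\]
\end{proof}

\section{The calibrating field}\label{sec:field}

We first define the weights. Let $a>0$. For $0<s\le\rho(0)a$, let $\varrho(a,s)$ be the value of $|\nabla U|$ on the set $\{|x|=a,\ U=s\}$. Put $\varrho(a,0)=1$, and $\varrho(a,s)=\rho(0)$ for $s\ge\rho(0)a$. By Section \ref{sec:cone}, $\varrho$ is a nonincreasing Lipschitz function of $s/a\in[0,\infty)$. Set
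\[
\omega=\varrho^q,\qquad\Lambda=-q\varrho^q\,\partial_s\varrho\ge0 .
\]
Then
\begin{equation}\label{scaling}
\omega(a,s)=\omega(a/s,1),\qquad\Lambda(a,s)=s^{-1}\Lambda(a/s,1).
\end{equation}
In this section $\omega$ and $\Lambda$ stand for $\omega(a,1)$ and $\Lambda(a,1)$.

\begin{proposition}\label{prop:field}
There is a locally Lipschitz unit vector field $N$ on $\{ab>0\}$ such that $N=\nabla U/|\nabla U|$ on $\Sigma$, and
\[
\Lambda-\rdiv(\omega N)>0\ \text{ a.e.\ in }\{U<1\},\qquad \Lambda-\rdiv(\omega N)<0\ \text{ a.e.\ in }\{U>1\}.
\]
\end{proposition}

\begin{proof}
For $a>a_0$ we regard $\phi,t,\nu,\dots$ as functions of $a$, by evaluating them at the point $(a,h(a))$ of $\Sigma$. We use $\lambda=b/h(a)$ as the second coordinate, and dots are taken at fixed $\lambda$. In this region we look for $N$ in the form
\[
N=G\cos\phi\,e_a-F\sin\phi\,e_b,\qquad G^2+tF^2=1+t,
\]
with $F=G=1$ at $\lambda=1$.

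{\bf Step 1:} \emph{A formula for the divergence.} By \eqref{system},
\[
h\tan\phi\,\partial_af=\dot f-\lambda f_\lambda,\qquad h\,\partial_bf=f_\lambda .
\]
Using also \eqref{identity}, we have
\[
\big(\log(a^3\omega\cos\phi)\big)^{\cdot}=3\xi+\delta Z-\frac{tP}{1+t}=(1+t)Z+3t .
\]
Since $\varrho$ depends only on $s/a$, we have $\Lambda=a\rho\,\partial_a\omega$. On $\Sigma$, \eqref{beta} gives $a\rho=1/(\delta\cos\phi)$. Therefore $h\tan\phi\,\Lambda=\omega(1+t)Z\cos\phi$. Combining these identities, we obtain
\begin{equation}\label{I}
\begin{split}
I&:=\frac{h\tan\phi}{\omega\cos\phi}\big(\Lambda-\rdiv(\omega N)\big)\\
&=(1+t)Z(1-G)-\dot G+\lambda G_\lambda+tF_\lambda+3t\Big(\frac F\lambda-G\Big).
\end{split}
\end{equation}

{\bf Step 2:} \emph{The region $a>a_0$, $\lambda<1$.} Here we take
\[
F=\lambda T,\qquad T=\big(\nu-(\nu-1)\lambda^2\big)^{-1/2},\qquad G=\sqrt{1+t(1-F^2)} .
\]
Then $F<1$ and $T\le1\le G$. Direct computation gives
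\begin{gather*}
1-F^2=\nu T^2(1-\lambda^2),\qquad T^2=F^2+\frac{1-F^2}\nu,\qquad F_\lambda=\nu T^3,\\
GG_\lambda=-tFF_\lambda,\qquad G\dot G=t(1-F^2)\Big(P+\frac{F^2\dot\nu}{2\nu}\Big).
\end{gather*}
Inserting these in \eqref{I}, we find
\[
-GI=(1+t)Z\,G(G-1)+t(1-F^2)\Big(P+\frac{F^2\dot\nu}{2\nu}-T^2\Big)+t(G-T)(3G-\nu T^3).
\]
We now use
\begin{gather*}
G(G-1)\ge\frac{G^2-1}2=\frac t2(1-F^2),\qquad 3G-\nu T^3\ge\frac{3-\nu}2(G+T),\\
G^2-T^2=(1-F^2)\Big(t+1-\frac1\nu\Big).
\end{gather*}
Together with Proposition \ref{prop:nu}, these give
\begin{align*}
\frac{-2GI}{t(1-F^2)}&\ge F^2\Big(E+\frac{\dot\nu}\nu-2\Big)+(1-F^2)\Big(E-\frac2\nu\Big)+(3-\nu)\Big(t+1-\frac1\nu\Big)\\
&>-2t+(3-\nu)\Big(t+1-\frac1\nu\Big)=\frac{\nu-1}\nu\big(3-\nu(1+t)\big)\ge0 .
\end{align*}
So $I<0$ in $\{U>1\}\cap\{b>0\}$.

{\bf Step 3:} \emph{The region $a>a_0$, $\lambda>1$.} Here we take
\[
Y=\frac{\nu t}4(\lambda^2-1),\qquad G=\frac{1-Y}{1+Y},\qquad F=\frac{\lambda M}{1+Y},
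\]
where $M>0$ is defined by
\begin{equation}\label{M}
\lambda^2M^2=(1+Y)^2+\nu(\lambda^2-1).
\end{equation}
The constraint $G^2+tF^2=1+t$ holds, and so $tF_\lambda=-GG_\lambda/F$. Consequently,
\[
\lambda G_\lambda+tF_\lambda=\Big(\lambda-\frac1\lambda\Big)G_\lambda+\frac{G_\lambda}F\Big(\frac F\lambda-G\Big).
\]
We also have
\[
G_\lambda=-\frac{\nu t\lambda}{(1+Y)^2},\qquad \dot G=-\frac{2Y}{(1+Y)^2}\Big(\frac{\dot\nu}\nu+2P\Big).
\]
Thus \eqref{I} becomes
\[
(1+Y)^2I=2Y\Big(E+\frac{\dot\nu}\nu-2+(1+t)ZY\Big)+t(M-1+Y)\Big(3+3Y-\frac\nu M\Big).
\]
By Proposition \ref{prop:nu}(ii),
\[
(1+Y)^2I\ge t\Big[(M-1+Y)\Big(3+3Y-\frac\nu M\Big)-4Y\Big].
\]
The relation \eqref{M} can be written as $\nu t\,(M^2-(1+Y)^2)=4Y(\nu-M^2)$. So Lemma \ref{lem:B} and Proposition \ref{prop:nu}(i) show that $I>0$.

{\bf Step 4:} \emph{The region $0<a\le a_0$.} In Step 3 we have $t\lambda^2=\kp^2b^2/a^2$. As $a\downarrow a_0$ we have $\kp\to3/4$, $\nu\to4/3$ and $t\to0$, and so $Y\to3b^2/(16a^2)$. Accordingly, for $a\le a_0$ we set
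\[
Y=\frac{3b^2}{16a^2},\qquad N=\frac{(1-Y)\,e_a-2\sqrt Y\,e_b}{1+Y}.
\]
In this region $\omega$ is constant, $\Lambda=0$ a.e., and
\[
a(1+Y)^2\rdiv N=3-2\sqrt3+(4-\sqrt3)Y-3Y^2 .
\]
The right-hand side is negative, because $(4-\sqrt3)^2<12(2\sqrt3-3)$.

The three pieces of $N$ agree on $\Sigma$ and on $\{a=a_0\}$. Away from $\{ab=0\}$, each piece is smooth up to these hypersurfaces. Hence $N$ is locally Lipschitz on $\{ab>0\}$.
\end{proof}

\section{Minimality of the cone}\label{sec:min}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v\ge0$ with $v-U\in W^{1,p}_0(B_R)$. Extend $v$ by $U$, and let $B=B_{2R}$. For $s>0$ and a set $A$ of finite perimeter in $B$, define
\[
\mathcal P_s(A)=\int_B\omega(a,s)\,d|\nabla\chi_A|+\int_{A\cap B}\Lambda(a,s)\,dz .
\]

{\bf Step 1:} \emph{Reduction to level sets.} Young's inequality gives
\[
|\nabla v|^p\ge p\,\varrho(a,v)^q|\nabla v|-q\,\varrho(a,v)^p .
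\]
Since $\varrho(a,0)=1$, we also have $q\big(1-\varrho(a,v)^p\big)=p\int_0^v\Lambda(a,s)\,ds$. Therefore, almost everywhere,
\[
|\nabla v|^p+q\chi_{\{v>0\}}\ge p\,\omega(a,v)|\nabla v|+p\int_0^v\Lambda(a,s)\,ds .
\]
For $v=U$ this is an equality, because $\varrho(a,U)=|\nabla U|$ in $\{U>0\}$. By the coarea formula and Fubini's theorem,
\begin{equation}\label{levels}
J_0(v;B)-J_0(U;B)\ge p\int_0^\infty\Big(\mathcal P_s(\{v>s\})-\mathcal P_s(\{U>s\})\Big)\,ds .
\end{equation}

{\bf Step 2:} \emph{Calibration of one level set.} Fix $s>0$ such that $A=\{v>s\}$ has finite perimeter in $B$. Let $A_0=\{U>s\}$, and write $\omega=\omega(a,s)$, $\Lambda=\Lambda(a,s)$ and $X=\omega N(z/s)$. By Proposition \ref{prop:field} and \eqref{scaling}, the function $\Lambda-\rdiv X$ is negative a.e.\ in $A_0$ and positive a.e.\ outside $A_0$.

The set $\{ab=0\}$ has codimension four. So there are Lipschitz functions $0\le\eta_j\le1$ that vanish near this set, increase to $1$ off it, and satisfy $\int_B|\nabla\eta_j|\to0$. We have $|X|=\omega\le1$, and $X/\omega$ is the inner normal on $\partial A_0$. The function $f=\chi_A-\chi_{A_0}$ has compact support in $B$. Hence
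\[
\int_B\eta_j\omega\,d|\nabla\chi_A|-\int_B\eta_j\omega\,d|\nabla\chi_{A_0}|\ge\int_B\eta_jX\cdot d\nabla f=-\int_Bf\rdiv(\eta_jX)\,dz .
\]
Add $\int_B\eta_j\Lambda f$ to both sides and let $j\to\infty$. This gives
\[
\mathcal P_s(A)-\mathcal P_s(A_0)\ge\int_{A\triangle A_0}|\Lambda-\rdiv X|\,dz .
\]
The right-hand side is positive unless $A\triangle A_0$ is a null set. If $v\ne U$, then $|A\triangle A_0|>0$ for a set of levels $s$ of positive measure. So \eqref{levels} gives $J_0(v;B)>J_0(U;B)$, and the same inequality holds in $B_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Extend $U$ to $\bR^n=\bR^8\times\bR^{n-8}$ so that it is independent of the last $n-8$ variables. The extension minimizes $J_0$ in every ball. Indeed, dropping the last $n-8$ derivatives does not increase the energy of a competitor, and Theorem \ref{main} applies on almost every slice.

Choose $\mathbf c\in\bR^m$ with $c^i\ge0$ and $\sum_i(c^i)^p=1$. Let $k=Q\,q^{-1/p}$ and $\uu=kU\mathbf c$. Given a competitor $\vv$ in $B_1$, set $v=k^{-1}\big(\sum_i(v^i)^p\big)^{1/p}$. Then $v=U$ on $\partial B_1$, and H\"older's inequality gives $k^p|\nabla v|^p\le\sum_i|\nabla v^i|^p$. Hence
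\[
J(\vv)\ge k^pJ_0(v;B_1)\ge k^pJ_0(U;B_1)=J(\uu).
\]
The free boundary of $\uu$ is the product of $\{|y|=|x|\tan\vt_0\}$ with $\bR^{n-8}$. Its singular set is $\{0\}\times\bR^{n-8}$.
\end{proof}

\appendix

\section{A polynomial inequality}\label{appA}

\begin{lemma}\label{lem:A}
Let $\kp,\xi\in(0,1)$, $\e=1-\kp$ and $\delta=1-\xi$. Assume that $D=\e-\delta/4>0$, and let $\Phi,\Psi$ be given by \eqref{PhiPsi}. Then $(1+D)\Phi(w)\le\Psi(w)$ for every $w\le 2D\delta/S$, where $S=\kp\delta+2D$.
\end{lemma}

\begin{proof}
We have
\[
H:=(1+\kp)\big(\Psi(w)-(1+D)\Phi(w)\big)=4\delta D(1+D)+\xi K-Lw,
\]
where
\[
L=\frac{5+\kp}4+D(3+2\kp),\qquad K=\frac{(1+\kp)\delta}2+(1+D)\big(4D-\e(3-\kp)\big).
\]
Since $L>0$, it follows that
\begin{equation}\label{SH}
SH\ge\delta D\,\big[4(1+D)S-2L\big]+\xi SK .
\end{equation}
We estimate the two terms by substituting $\kp=1-D-\delta/4$.

The polynomial $\frac18-\frac32D+8D^2$ is positive, and $\xi<1$. So
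\begin{align*}
4(1+D)S-2L&=\Big(\frac18-\frac32D+8D^2\Big)+\xi\Big(\frac78-4\kp(1+D)\Big)\\
&\ge\xi\Big[-3+\delta-\Big(\frac32-\delta\Big)D+12D^2\Big].
\end{align*}
Next, $S=\delta(1-\frac\delta4)+D(2-\delta)$. Using $0<D\le1-\delta/4$, we also have
\begin{align*}
K&=\delta\Big(\frac12-\frac{3\delta}{16}\Big)+D\Big[2-\frac{3\delta}2-\frac{\delta^2}{16}+D\Big(\kp-\frac\delta4\Big)\Big]\\
&\ge\delta\Big(\frac12-\frac{3\delta}{16}\Big)+D\Big(2-\frac{7\delta}4\Big).
\end{align*}
Inserting these bounds in \eqref{SH} and collecting powers of $D$, we obtain
\[
\frac{SH}\xi\ge\delta^2\,\frac{(3+\xi)(5+3\xi)}{64}-\delta^2\Big(\frac32+\frac{5\xi}8\Big)D+\Big(-\frac14+\frac{3\xi}2+\frac{11\xi^2}4\Big)D^2+12\,\delta D^3 .
\]
The coefficient of $D^2$ is at least $\delta^2(\xi-\frac14)$, and $\delta\ge\delta^2$. Thus
\[
\frac{SH}{\xi\delta^2}\ge\Big(\frac{15}{64}-\frac32D-\frac14D^2+12D^3\Big)+\xi\Big(\frac7{32}-\frac58D+D^2\Big).
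\]
The second bracket has negative discriminant. The first bracket equals
\[
12D\Big(D-\frac15\Big)^2+\Big(\frac{15}{64}-\frac{99}{50}D+\frac{91}{20}D^2\Big),
\]
and the last quadratic also has negative discriminant. Hence $H>0$.
\end{proof}

\section{An inequality for the exterior field}\label{appB}

\begin{lemma}\label{lem:B}
Let $t,Y,M>0$ and $\frac43\le\nu\le\frac3{1+t}$. Suppose that
\begin{equation}\label{mean}
\nu t\,\big(M^2-(1+Y)^2\big)=4Y(\nu-M^2).
\end{equation}
Then
\[
W:=(M-1+Y)\Big(3+3Y-\frac\nu M\Big)>4Y .
\]
\end{lemma}

\begin{proof}
Suppose first that $M\ge\sqrt\nu$. Let $c=2-\sqrt\nu$, so that $0<c\le2-2/\sqrt3<\sqrt3/2$. Then
\[
W-4Y\ge(1-c+Y)(1+c+3Y)-4Y=3Y^2-2cY+1-c^2,
\]
and this is positive because $4c^2<3$.

Now suppose that $M<\sqrt\nu$. By \eqref{mean}, $M>1+Y$. Put $\sigma=\nu/M$, so that $M<\sigma<\nu<3$. From \eqref{mean} and $\nu t\le3-\nu$ we get
\[
M-1-Y\ge\frac{M^2-(1+Y)^2}{2M}\ge2Y\,\frac{\sigma-M}{3-\nu}.
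\]
Consequently,
\begin{equation}\label{W}
\frac W{2Y}\ge 3+3Y-\sigma+(\sigma-M)\,\frac{3-\sigma}{3-\nu}=2+3Y+(M-1)\,\frac{\sigma^2-3}{3-\nu}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\sigma^2\ge3$, the right-hand side of \eqref{W} exceeds $2$.
\item If $\sigma^2<3$ and $M<1+3Y$, then the middle expression in \eqref{W} is at least $3+3Y-M>2$, because $3-\sigma>3-\nu$.
\item If $\sigma^2<3$ and $M\ge1+3Y$, then the first factor of $W$ is at least $4Y$ and the second exceeds $1$.
\end{itemize}
In each case $W>4Y$.
\end{proof}

\end{document}
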